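\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cok}{cok}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sel}{\mathcal{S}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Weil-Stark elements and Cramer's rule]{On Weil-Stark elements:\\ a proof by Cramer's rule}
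\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of the theorem of Burns, Macias Castillo and Seo on the integrality, Fitting invariants and annihilation properties of Weil-Stark elements. The claims are read off from one square matrix and its adjugate. The argument also removes a Tor-factor from the annihilation statement.\end{abstract}

\thanks{MSC: 11R27, 11R29 (primary), 11R33, 16H10 (secondary).}

\maketitle

\section{Introduction}

This note concerns the `Weil-Stark elements' that Burns, Macias Castillo and Seo \cite{bms} attach to Galois extensions of global fields in order to refine Stark's conjectures. Their main theorem \cite[Th. 5.2]{bms} says that, over a locally-Gorenstein order, these elements are integral, compute a Fitting invariant of a Selmer group and yield annihilators of ray class groups. We give a short proof of this theorem, and of the existence theorem \cite[Th. 4.2]{bms} that precedes it, without using any result proved in \cite{bms}.

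More precisely, we begin as they do, by writing the values of Weil-Stark elements as reduced norms of square matrices. Their route from there to class groups passes through two approximation lemmas, Gorenstein duality for complexes, a spectral sequence, a mapping cone and an annihilation theorem for non-commutative Fitting invariants \cite[\S5.3.3--5.3.5]{bms}. We replace all of this by one observation: certain rows of the adjugate matrix lie in the span of the units, whether or not the matrix is singular. The conclusion is also stronger, since annihilators no longer have to be multiplied by an element that kills a Tor-group. In addition, we construct the elements without gluing, and obtain the perfect pairing in the theorem by multiplication.

The note is arranged as follows. In \S\ref{algebra} we recall the definitions needed to state the results, and in \S\ref{orders} we prove three elementary lemmas. The elements are constructed in \S\ref{construction}. The main result is Theorem \ref{main}, which is proved in \S\ref{properties}. The printed statement of \cite[Th. 5.2]{bms} cannot be taken literally at three minor points, and Remark \ref{reading} explains how we read it. We do not revisit the comparison with cyclotomic units \cite[Th. 4.9]{bms}, a separate result that is deduced from the equivariant Tamagawa number conjecture.

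\section{Reduced norms and determinants}\label{algebra}

Let $\Lambda\subset\CC$ be a Dedekind domain with fraction field $F$, and let $\A$ be a $\Lambda$-order in a finite-dimensional separable $F$-algebra $A$ with centre $\zeta(A)$. For a $\Lambda$-module $N$ we set $N_F:=F\otimes_\Lambda N$ and write $N_{(\p)}$ for the localisation at a prime $\p$ of $\Lambda$. A finitely generated (left) $\A$-module is `locally-free' if all of its localisations are free. Matrices act on row vectors. The notions below are those of Burns and Sano \cite{bs}.

\subsection{}A matrix $M\in{\rm M}_d(A)$ has a reduced norm $\Nrd(M)\in\zeta(A)$ and an adjugate $M^*\in{\rm M}_d(A)$. Each irreducible representation $\rho$ of $\CC\otimes_FA$ sends them to the determinant and the classical adjugate of $\rho(M)$ respectively, and so
\[ MM^*=M^*M=\Nrd(M)\cdot I_d.\]
(This is the generalised adjoint of Johnston and Nickel \cite{jn}. Its entries lie in $A$ because, by Cayley-Hamilton, it is a polynomial in $M$ over $\zeta(A)$.)

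The `Whitehead order' $\xi=\xi(\A)$ is the order in $\zeta(A)$ for which each $\xi_{(\p)}$ is spanned over $\Lambda_{(\p)}$ by the reduced norms of all square matrices over $\A_{(\p)}$ \cite[Lem. 3.2]{bs}. We write $\delta(\A)$ for the set of $a\in\zeta(A)$ such that $aM^*$ has entries in $\A_{(\p)}$ for every $\p$ and every square matrix $M$ over $\A_{(\p)}$. Since the first block of ${\rm diag}(M,N)^*$ is $\Nrd(N)M^*$, one has
\begin{equation}\label{denominators} \delta(\A)\cdot\xi_{(\p)}\cdot M^*\subseteq{\rm M}_d(\A_{(\p)})\quad\text{for all } M\in{\rm M}_d(\A_{(\p)}).\end{equation}
The case $M=(1)$ gives $\delta(\A)\cdot\xi\subseteq\A$.

\begin{remark} The ideal in \cite[Def. 3.6]{bs} is defined with a variant of $M^*$ that agrees with it on ${\rm GL}_d(A)$. Now $M+sI_d\in{\rm GL}_d(A)$ for almost all $s\in\Lambda$, and $(M+sI_d)^*$ tends to $M^*$ as $s$ tends $\p$-adically to zero. That ideal is therefore contained in $\delta(\A)$, and nothing is lost by our definition.\end{remark}

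\subsection{}For $M\in{\rm M}_d(\A_{(\p)})$, the $\xi_{(\p)}$-ideal $\Fit^r(M)$ is generated by the reduced norms of the matrices over $\A_{(\p)}$ that differ from $M$ in at most $r$ columns. A `locally-quadratic presentation' $h$ of an $\A$-module $Z$ is an exact sequence $P\to P'\to Z\to0$ with $P$ and $P'$ locally-free of equal rank, together with bases of their localisations. These bases give a matrix $M_\p$ for each $\p$, and $\Fit^r_\A(h):=\bigcap_\p\Fit^r(M_\p)$.

\subsection{}\label{exterior}Let $N$ be a finitely generated $A$-module. Its `reduced exterior power' $\bigwedge^r_AN$ is formed by taking, at each $\rho$, the exterior power of degree $r\cdot\dim\rho$ of the vector space Morita-equivalent to $N$. A tuple $u=(u_i)$ in $N^r$ defines an element $\wedge u$ of $\bigwedge^r_AN$, a map $\varphi=(\varphi_j):N\to A^r$ defines a linear form $\wedge\varphi$ on $\bigwedge^r_AN$, and one has
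\begin{equation}\label{evaluation} (\wedge\varphi)(\wedge u)=\Nrd\bigl((\varphi_j(u_i))_{i,j}\bigr).\end{equation}
The `reduced Rubin lattice' of a finitely generated $\A$-module $U$ is
\[ {\bigcap}^r_\A U:=\bigl\{x\in{\bigwedge}^r_AU_F:(\wedge\varphi)(x)\in\xi\text{ for all }\varphi\in\Hom_\A(U,\A^r)\bigr\}.\]

Top exterior powers similarly give a free $\zeta(A)$-module $\D_A(N)$ of rank one. If $N$ is free with basis $u$, then $\wedge u$ generates $\D_A(N)$, and changing the basis by a matrix $B$ multiplies $\wedge u$ by $\Nrd(B)$. If $e$ is a central idempotent and $eU_F$ is free of rank $r$ over $Ae$, then $e(\bigcap^r_\A U)_F=\D_{Ae}(eU_F)$. For these facts see \cite[Lem. 4.10, Lem. 4.13 and Prop. 5.9]{bs}.

\subsection{}The `reduced determinant' $\D_\A(C)$ of a bounded complex $C$ of locally-free $\A$-modules is an invertible $\xi$-lattice in $\bigotimes_i\D_A(C^i_F)^{(-1)^i}$. It is generated at $\p$ by $\bigotimes_i(\wedge b^i)^{(-1)^i}$, where $b^i$ is any basis of $C^i_{(\p)}$. As for vector spaces, the short exact sequences of cycles and boundaries give an isomorphism
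\begin{equation}\label{passage} \D_\A(C)_F\cong{\bigotimes}_i\D_A(H^i(C)_F)^{(-1)^i}.\end{equation}
The lattice $\D_\A(C)$ is invariant under quasi-isomorphisms and multiplicative in exact triangles, compatibly with (\ref{passage}) \cite[Th. 5.2 and Prop. 5.17]{bs}. Reordering the determinants of free modules introduces only powers of $\Nrd(-1)\in\xi^\times$, which do not affect any lattice below.

\section{Gorenstein orders and bimodules}\label{orders}

\subsection{Two consequences of the Gorenstein condition}
The order $\A$ is `locally-Gorenstein' if it has a $\Lambda$-linear anti-involution $\iota_\A$ such that the right module $\A^\dagger:=\Hom_\Lambda(\A,\Lambda)$, viewed as a left module through $\iota_\A$, is locally-free of rank one. In particular, $\A^\dagger$ is then a projective right module.

\begin{lemma}\label{extension} Let $\A$ be locally-Gorenstein, and let $U\subseteq P$ be $\A$-lattices with $P/U$ torsion-free. Then every homomorphism $U\to\A$ extends to $P$.\end{lemma}

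\begin{proof} Since $\A=\Hom_\Lambda(\A^\dagger,\Lambda)$, one has $\Hom_\A(-,\A)=\Hom_\Lambda(\A^\dagger\otimes_\A-,\Lambda)$. As $\A^\dagger$ is projective, tensoring with it turns $0\to U\to P\to P/U\to0$ into an exact sequence of $\Lambda$-lattices, and such a sequence splits.\end{proof}

If $X$ is a lattice and $e$ is a central idempotent acting on $X_F$, we set $X^e:=X\cap eX_F$.

\begin{lemma}\label{duality} Let $\B$ be a commutative locally-Gorenstein order, $e$ an idempotent of $\B_F$ and $I$ an ideal of $\B$ with $I_F=\B_Fe$. Set $J:=\{x\in\B_Fe:xI\subseteq\B\}$. Then multiplication induces a perfect pairing of $\B$-modules $(J/\B e)\times(\B^e/I)\to\B_F/\B$.\end{lemma}

\begin{proof} We may localise $\Lambda$ and choose a generator $\tau$ of $\B^\dagger$. An element $x$ of $\B_F$ then lies in $\B$ exactly when $\tau(x\B)\subseteq\Lambda$. Hence $J$ and $\B^e$ are the lattices dual to $I$ and $\B e$ under the non-degenerate form $\tau(xy)$ on $\B_Fe$, and this form pairs $J/\B e$ perfectly with $\B^e/I$ into $F/\Lambda$. Finally, $\tau$ identifies $\B_F/\B$ with $\Hom_\Lambda(\B,F/\Lambda)$, and so identifies $\Hom_\B(-,\B_F/\B)$ with $\Hom_\Lambda(-,F/\Lambda)$.\end{proof}

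\subsection{Bimodules and projectors}\label{bimodules}
Let $G$ be a finite group and $\Pi$ an $(\A,\Lambda[G])$-bimodule that is locally-free over $\A$. This is the first of the three conditions in \cite[Hyp. 3.4]{bms}, and the only one that we need. For a $G$-module $N$ we set
\[ {^\Pi}N:=H^0(G,\Pi\otimes_\ZZ N)\quad\text{and}\quad{_\Pi}N:=\Pi\otimes_{\ZZ[G]}N,\]
where $g(m\otimes n)=mg^{-1}\otimes gn$. The map ${_\Pi}N\to{^\Pi}N$ induced by $\sum_{g\in G}g$ is bijective if $N$ is projective, and for every $N$ it becomes bijective over $F$. In both cases we treat it as an identification.

Choose finitely many $m_j\in\Pi$ and $\theta_j\in\check\Pi:=\Hom_\A(\Pi,\A)$ with $m=\sum_j\theta_j(m)m_j$ for all $m\in\Pi$. The character of $\Pi$ is $\chi_\Pi(g):=\sum_j\theta_j(m_jg)$. This is the trace of the matrix of $g$ if the $m_j$ form a basis, and is the usual character if $A$ is commutative. In general it depends on the choice, and any choice is allowed. If $\A$ is locally-Gorenstein, then $\check\Pi$ is a left $\A$-module through $\iota_\A$, and the corresponding trace of the transpose of $g$ on $\check\Pi$ is $\iota_\A(\chi_\Pi(g))$. The associated `projectors' in $A[G]$ are
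\[ \pr_\Pi:={\sum}_{g\in G}\chi_\Pi(g)\otimes g^{-1}\quad\text{and}\quad\pr_{\check\Pi}:={\sum}_{g\in G}\iota_\A(\chi_\Pi(g))\otimes g^{-1}.\]
An additive map $\epsilon:\A\to\ZZ$, applied to coefficients, gives a map $\epsilon_G:\A[G]\to\ZZ[G]$.

Individual matrix coefficients are easier to handle than traces. For $m\in\Pi$ and $\lambda\in\Hom_\ZZ(\Pi,\ZZ)$ we therefore set
\[ [\lambda,m]:={\sum}_{g\in G}\lambda(mg)g^{-1}\in\ZZ[G].\]

\begin{lemma}\label{projector} Let $z$ and $b$ be elements of $\A$, with $z$ central. Then $\epsilon_G(zb\cdot\pr_\Pi)$ and $\epsilon_G(\iota_\A(zb)\cdot\pr_{\check\Pi})$ both have the form $\sum_j[\lambda_j,zm_j]$.\end{lemma}

\begin{proof} Take $\lambda_j(m)=\epsilon(b\,\theta_j(m))$ and $\lambda_j(m)=\epsilon(\iota_\A(\theta_j(m)b))$ respectively.\end{proof}

\section{The construction of Weil-Stark elements}\label{construction}

\subsection{The arithmetic input}
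Let $L/K$ be a finite Galois extension of global fields with group $G$. Let $\Sigma$ and $T$ be disjoint finite sets of places of $K$, with $\Sigma$ non-empty and containing the archimedean places. We write $\co^\times_{L,\Sigma,T}$ for the group of $\Sigma$-units of $L$ that are congruent to $1$ at the places above $T$, and $\Cl^T_\Sigma(L)$ for the (finite) ray class group of the $\Sigma$-integers modulo these places. An empty $T$ is omitted from the notation. The module $X_{L,\Sigma}$ consists of the formal sums of places above $\Sigma$ with coefficient sum zero. Dirichlet's theorem and the Noether-Deuring theorem give an isomorphism of $\QQ[G]$-modules
\begin{equation}\label{dirichlet} \QQ\otimes\co^\times_{L,\Sigma,T}\cong\QQ\otimes X_{L,\Sigma}.\end{equation}

Let $L_T^\times$ be the group of elements of $L^\times$ congruent to $1$ above $T$. The Selmer group $\Sel^T_\Sigma(L)$ is the cokernel of the map $\prod_w\ZZ\to\Hom_\ZZ(L_T^\times,\ZZ)$ given by the valuations at the places $w$ not above $\Sigma\cup T$. It clearly surjects onto $\Sel^T_{\Sigma'}(L)$ if $\Sigma'\subseteq\Sigma$. (Duals of $G$-modules carry the contragredient action.)

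Now fix a set $S$ of the same kind as $\Sigma$ that also contains all ramified places. We use the following standard facts, due to Burns, Kurihara and Sano \cite[\S2]{bks}.

\begin{itemize}
\item[(W1)] There is an exact sequence
\[ 0\to\Hom_\ZZ(\Cl^T_\Sigma(L),\QQ/\ZZ)\to\Sel^T_\Sigma(L)\to\Hom_\ZZ(\co^\times_{L,\Sigma,T},\ZZ)\to0.\]
\item[(W2)] The $T$-modified Weil-\'etale complex $C_T=C_{L,S,T}$ of $\mathbb{G}_m$ is perfect over $\ZZ[G]$ and acyclic outside degrees zero and one. One has $H^0(C_T)=\co^\times_{L,S,T}$, the module $\Sel^T_S(L)^{\rm tr}:=H^1(C_T)$ is an extension of $X_{L,S}$ by $\Cl^T_S(L)$, and $H^0(R\Hom_\ZZ(C_T,\ZZ))=\Sel^T_S(L)$.
\item[(W3)] There is an exact triangle $C_T\to C_\emptyset\to(\bigoplus_w\kappa_w^\times)[0]\to$, compatible with the descriptions in (W2), where $\kappa_w$ runs over the residue fields of the places above $T$.
\end{itemize}
Finitely generated projective $\ZZ[G]$-modules are locally-free by Swan's theorem \cite[(32.11)]{cr}. The complex ${_\Pi}C_T:=\Pi\otimes^{\mathbb{L}}_{\ZZ[G]}C_T$ therefore has a reduced determinant.

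\subsection{The definition}
Fix a surjection $\pi:{_\Pi}X_{L,S}\to Y$ onto a locally-free $\A$-module of rank $r$. Let $e=e_\pi$ be the sum of the primitive central idempotents of $A$ that annihilate $\ker(\pi)_F$, and set $V:=({^\Pi}\co^\times_{L,S})_F$.

\begin{theorem}[{\cite[Th. 4.2]{bms}}]\label{existence} The space $e(\bigcap^r_\A{^\Pi}\co^\times_{L,S})_F$ contains a canonical full $\xi e$-lattice $\W$ that is invertible, and in particular locally-cyclic.\end{theorem}

\begin{proof} The map $\pi$ identifies $e({_\Pi}X_{L,S})_F$ with $eY_F$. Hence $eV$ is free of rank $r$ over $Ae$, by (\ref{dirichlet}), and the space in question is $\D_{Ae}(eV)$. The isomorphism (\ref{passage}), followed by multiplication by $e$, now gives a surjection
\[ \bigl(\D_\A({_\Pi}C_\emptyset)\otimes_\xi\D_\A(Y[0])\bigr)_F\to\D_{Ae}(eV)\otimes\D_{Ae}(eY_F)^{-1}\otimes\D_{Ae}(eY_F)=\D_{Ae}(eV).\]
We define $\W$ to be the image of the invertible $\xi$-lattice $\D_\A({_\Pi}C_\emptyset)\otimes_\xi\D_\A(Y[0])$.\end{proof}

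The elements of $\W$ are the `Weil-Stark elements'. Trivialising $\D_\A(Y[0])_{(\p)}$ by a basis of $Y_{(\p)}$ shows that $\W_{(\p)}$ is the local lattice of \cite[\S4.1.4]{bms}. Thus $\W$ is the module denoted $\W^{\Pi,\pi}_{L/K,S}$ there.

\section{Arithmetic properties over locally-Gorenstein orders}\label{properties}

\subsection{Statement of the theorem}
From now on $T$ is such that $L_T^\times$ is torsion-free. For $v\in T$ let $\sigma_v$ be a Frobenius element and ${\rm N}v$ the absolute norm. We set
\[ \gamma_T:={\prod}_{v\in T}\Nrd(1-\sigma_v^{-1}{\rm N}v\mid\Pi_F),\qquad\W_T:=\gamma_T\cdot\W,\qquad U:={^\Pi}\co^\times_{L,S,T},\]
so that $U_F=V$. The component of $\gamma_T$ at a simple right $\CC\otimes_FA$-module $W$ is a determinant on $W\otimes_\A\Pi$. Under \cite[Hyp. 3.4]{bms} this $\CC[G]$-module is simple, and so $\gamma_T$ is the element $\gamma_{T,\Pi}$ of loc.\ cit.

\begin{theorem}[{cf. \cite[Th. 5.2]{bms}}]\label{main} If $\A$ is locally-Gorenstein, then the following hold.
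\begin{itemize}
\item[(i)] $\W_T\subseteq\bigcap^r_\A U$.
\item[(ii)] The $\A$-module ${_\Pi}\Sel^T_S(L)^{\rm tr}$ has a locally-quadratic presentation $h$ for which $\Fit^r_\A(h)$ is the ideal generated by the values $(\wedge\varphi)(\eta)$, with $\varphi\in\Hom_\A(U,\A^r)$ and $\eta\in\W_T$. If $\xi$ is locally-Gorenstein, there is also a perfect pairing of $\xi$-modules
\[ \bigl(({\textstyle\bigcap}^r_\A U)^e/\W_T\bigr)\times\bigl(\xi^e/\Fit^r_\A(h)\bigr)\to\zeta(A)/\xi.\]
\item[(iii)] Let $S'$ be a non-empty subset of $S$, containing the archimedean places, such that ${_\Pi}X_{L,S'}\to{_\Pi}X_{L,S}\to Y$ has finite cokernel. Let $\varphi$ and $\eta$ be as in (ii). Then $[\lambda,zm]$ annihilates $\Cl^T_{S'}(L)$ for all $z\in\delta(\A)\cdot(\wedge\varphi)(\eta)$, $m\in\Pi$ and $\lambda\in\Hom_\ZZ(\Pi,\ZZ)$. In particular, for all $a\in\delta(\A)\cdot\A$ and all additive maps $\epsilon:\A\to\ZZ$, the elements
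\[ \epsilon_G\bigl(\iota_\A(a\cdot(\wedge\varphi)(\eta))\cdot\pr_{\check\Pi}\bigr)\quad\text{and}\quad\epsilon_G\bigl(a\cdot(\wedge\varphi)(\eta)\cdot\pr_\Pi\bigr)\]
lie in $\ZZ[G]$ and annihilate $\Cl^T_{S'}(L)$.
\end{itemize}
\end{theorem}

\begin{remark} In \cite{bms}, claim (iii) is obtained only for $a$ in the smaller ideal
\[ \delta(\A)\cdot{\rm Ann}_\A\bigl({\rm Tor}^G_1(\check\Pi,\Hom_\ZZ(\co^\times_{L,S',T},\ZZ))\bigr).\]
\end{remark}

\begin{remark}\label{reading} We read \cite[Th. 5.2]{bms} with the following three conventions.

(a) In claim (ii) we take the ideal generated by the values, as the proof in \cite{bms} does. The set of values need not be an ideal (Example \ref{span example}).

(b) In claim (iii) we take $S'$ to be non-empty. This is automatic for number fields, and for function fields it is needed for the class group to be finite.

(c) In $\pr_{\check\Pi}$ we let $g$ act on $\check\Pi$ by its transpose. The contragredient action, which the notation of \cite{bms} suggests, would change the annihilator by the anti-involution $\iota_\#:g\mapsto g^{-1}$ of $\ZZ[G]$. The resulting element kills the Pontryagin dual of $\Cl^T_{S'}(L)$, but need not kill the group itself (Example \ref{involution example}). Our convention is the one that yields the consequence stated in \cite[Rem. 5.4]{bms}.
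\end{remark}

\begin{remark} Several ingredients of the proof are well known. The determinant formula of Proposition \ref{matrix}(i), and its use for claim (i) and for Fitting invariants, are as in \cite{bms}. They go back to Burns \cite{burns} and to \cite{bks}, and were developed for general complexes by Burns, Sano and Tsoi \cite{bst} and by Macias Castillo and Tsoi \cite{mt}. Pairings like that in claim (ii) originate in \cite{bst}. Reaching $\Cl^T_{S'}(L)$ through the Selmer group follows \cite{bks} and \cite{bms}. Annihilation by non-commutative adjugates is due to Nickel \cite{nickel} (see also \cite{jn}), and projectors are used to return to $\ZZ[G]$ by Burns and Johnston \cite[\S11]{bj}. What we add is Proposition \ref{matrix}(ii) and its direct application in \S\ref{annihilation}.\end{remark}

\subsection{Reduction to a square matrix}

\subsubsection{}Represent $C_T$ by a bounded complex of finitely generated projective modules ending in degree one, and truncate it in degree zero to get $\partial:P^0\to P^1$. The module $P^0$ has finite projective dimension, and is torsion-free because $\co^\times_{L,S,T}$ is. It is therefore projective \cite[Th. 8]{aw}. By (\ref{dirichlet}) it has the same rank as $P^1$.

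Set $P:={_\Pi}P^0={^\Pi}P^0$ and let $d$ be its rank. The surjection
\[ {_\Pi}P^1\to{_\Pi}\Sel^T_S(L)^{\rm tr}\to{_\Pi}X_{L,S}\to Y\]
splits, so that ${_\Pi}P^1=Y\oplus Q$ with $Q$ its kernel. Since ${^\Pi}(-)$ is left exact and ${_\Pi}(-)$ is right exact, we obtain an exact sequence
\begin{equation}\label{presentation} 0\to U\to P\xrightarrow{\ {_\Pi}\partial\,=\,(0,f)\ }Y\oplus Q\to{_\Pi}\Sel^T_S(L)^{\rm tr}\to0.\end{equation}

For each $\p$ the module $Q_{(\p)}$ is stably free over the semilocal ring $\A_{(\p)}$, and hence free. We fix bases $b$ of $P_{(\p)}$ and $q$ of $Q_{(\p)}$, and a basis of $Y_{(\p)}$. For any $\psi:P_{(\p)}\to\A^r_{(\p)}$ we then write $M_\psi\in{\rm M}_d(\A_{(\p)})$ for the matrix of
\[ (\psi,f):P_{(\p)}\to\A_{(\p)}^r\oplus Q_{(\p)}.\]

\begin{proposition}\label{matrix} For each $\p$ the following hold.
\begin{itemize}
\item[(i)] $(\W_T)_{(\p)}$ has a generator $\eta_\p$ such that $(\wedge\psi|_V)(\eta_\p)=\Nrd(M_\psi)$ for every $\psi$.
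\item[(ii)] Let $x:P\to N$ be a map of $\A$-lattices such that $x_F$ vanishes on $eV$. Then for every $\psi$ and every $c\in\delta(\A)\cdot\xi_{(\p)}$ there is a map $y:Q_{(\p)}\to N_{(\p)}$ with $c\Nrd(M_\psi)\cdot x=y\circ f$.
\end{itemize}
\end{proposition}

\begin{proof} Since $\Cl^T_S(L)$ is finite, one has $\cok(f)_F=\ker(\pi)_F$. The definition of $e$ thus gives an exact sequence of free $Ae$-modules
\begin{equation}\label{e part} 0\to eV\to eP_F\xrightarrow{f}eQ_F\to0.\end{equation}
It also shows that $f$ is not surjective on any component outside $e$. In other words:
\begin{itemize}
\item[($*$)] if $\rho$ is an irreducible representation of $\CC\otimes_FA(1-e)$, of degree $n$, then the last $(d-r)n$ columns of $\rho(M_\psi)$ are linearly dependent.
\end{itemize}

To prove (i), note that for $v\in T$ the module $\bigoplus_{w\mid v}\kappa_w^\times$ is the cokernel of right multiplication by $1-\sigma_v^{-1}{\rm N}v$ on $\ZZ[G]$, and that this map is injective. So (W3) gives $\D_\A({_\Pi}C_T)=\gamma_T\cdot\D_\A({_\Pi}C_\emptyset)$. As ${_\Pi}C_T$ is the direct sum of $[P\to Q]$ and $Y[-1]$, the lattice $\W_T$ is the image of $e\cdot\D_\A([P\to Q])$ in $\D_{Ae}(eV)$ under the isomorphism induced by (\ref{e part}).

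Choose a basis $u$ of $eV$, and complete it to a basis of $eP_F$ by lifts of the elements of $eq$. Let $B\in{\rm GL}_d(Ae)$ be the matrix whose rows express this basis in terms of $eb$. The image of $e(\wedge b)\otimes(\wedge q)^{-1}$ is then $\eta_\p:=\Nrd(B)^{-1}\cdot\wedge u$, and
\[ B\cdot M_\psi=\begin{pmatrix}(\psi_j(u_i))_{i,j}&0\\ *&eI_{d-r}\end{pmatrix}.\]
By (\ref{evaluation}) we get $(\wedge\psi|_V)(\eta_\p)=e\Nrd(M_\psi)$, and this equals $\Nrd(M_\psi)$ by ($*$).

To prove (ii), let $\mu:A^r\oplus Q_F\to P_F$ be the map with matrix $M_\psi^*$. We claim that
\begin{equation}\label{cramer} \mu(A^r)\subseteq eV.\end{equation}
Indeed, $(\psi,f)\circ\mu$ is multiplication by $\Nrd(M_\psi)$, so $f(\mu(A^r))=0$ and $\mu(A^r)\subseteq V$. Moreover, for $\rho$ as in ($*$), each entry in the first $rn$ rows of the adjugate of $\rho(M_\psi)$ is, up to sign, a minor that involves all of the last $(d-r)n$ columns. These entries vanish, and so $(1-e)\mu(A^r)=0$. This proves (\ref{cramer}).

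It follows that $x\circ\mu$ vanishes on $A^r$, and hence that
\[ c\Nrd(M_\psi)\cdot x=x\circ c\mu\circ(\psi,f)=(x\circ c\mu|_{Q_F})\circ f.\]
By (\ref{denominators}), $c\mu$ maps $Q_{(\p)}$ into $P_{(\p)}$, so we can take $y:=x\circ c\mu|_{Q_{(\p)}}$.\end{proof}

\subsection{The proof of Theorem \ref{main}}

\subsubsection{}Since $P/U$ embeds in $Q$, Lemma \ref{extension} extends any $\varphi:U\to\A^r$ to a map $\psi:P\to\A^r$. By Proposition \ref{matrix}(i) one then has
\begin{equation}\label{values} (\wedge\varphi)(\W_T)_{(\p)}=\xi_{(\p)}\cdot\Nrd(M_\psi)\subseteq\xi_{(\p)}\end{equation}
for every $\p$. This proves claim (i).

\subsubsection{}Let $h$ be the presentation in (\ref{presentation}), with the bases fixed above, and let $I$ be the ideal generated by the values $(\wedge\varphi)(\eta)$. The matrix of $h$ at $\p$ is $M_0$, whose first $r$ columns are zero. A matrix that differs from $M_0$ in at most $r$ columns either has a zero column or equals some $M_\psi$. Scaling $\psi$ by a unit of $\Lambda_{(\p)}$ changes $\Nrd(M_\psi)$ by a unit of $\xi_{(\p)}$, so we need only consider maps $\psi:P\to\A^r$. Thus (\ref{values}) gives $\Fit^r(M_0)=I_{(\p)}$, and so $\Fit^r_\A(h)=I$.

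Now assume that $\xi$ is locally-Gorenstein. Some $\varphi$ induces an isomorphism $eV\cong(Ae)^r$, so $I_F=\zeta(A)e$. Let $J$ be as in Lemma \ref{duality}, with $\B=\xi$. For $c\in\zeta(A)e$, the values of $c\eta_\p$ all lie in $\xi_{(\p)}$ exactly when $cI_{(\p)}\subseteq\xi_{(\p)}$, that is, when $c\in J_{(\p)}$. Hence $(\bigcap^r_\A U)^e=J\cdot\W_T$. A torsion $\Lambda$-module is the direct sum of its localisations, and so the maps $c\mapsto c\eta_\p$ give an isomorphism
\[ J/\xi e\cong({\textstyle\bigcap}^r_\A U)^e/\W_T.\]
Lemma \ref{duality} now completes the proof of claim (ii).

\subsubsection{}\label{annihilation}We turn to claim (iii). The element $z$ lies in $\delta(\A)\cdot\xi$, and so in the centre of $\A$. By Lemma \ref{projector} it is enough to treat $\alpha:=[\lambda,zm]$. By (W2) there are surjections
\[ \Hom_\ZZ(P^0,\ZZ)\to\cok(\Hom_\ZZ(\partial,\ZZ))=\Sel^T_S(L)\to\Sel^T_{S'}(L).\]
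Their duals embed $E:=\Hom_\ZZ(\Sel^T_{S'}(L),\ZZ)$ in $\ker(\partial)$, and $E\cong\co^\times_{L,S',T}$ by (W1). By (\ref{dirichlet}) and the hypothesis on $S'$, the submodule $e({_\Pi}E)_F$ of $eV$ surjects onto $eY_F$. Since $eY_F$ and $eV$ have the same dimension, it follows that $e({_\Pi}E)_F=eV$.

Let $\omega:\Cl^T_{S'}(L)\to\QQ/\ZZ$ be a character. We regard it, by (W1), as a torsion element of $\Sel^T_{S'}(L)$, and lift it to $t\in\Hom_\ZZ(P^0,\ZZ)$. As $\omega$ is torsion, $t$ vanishes on $E$. The $\A$-linear map
\[ x:P\to\Pi,\qquad m'\otimes n\mapsto{\sum}_{g\in G}t(g^{-1}n)\cdot m'g\qquad(m'\in\Pi,\ n\in P^0)\]
therefore satisfies $x_F(eV)=0$. By (\ref{values}) and Proposition \ref{matrix}(ii), $zx$ lies in the image of $\Hom_\A(Q,\Pi)\to\Hom_\A(P,\Pi)$ after localising at any $\p$, and so it lies in that image. Extending by zero on $Y$, we obtain $y:{_\Pi}P^1\to\Pi$ with $zx=y\circ{_\Pi}\partial$. For every $n\in P^0$ one then has
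\[ t(\alpha n)={\sum}_{g\in G}\lambda(zmg)\,t(g^{-1}n)=\lambda\bigl(zx(m\otimes n)\bigr)=\lambda\bigl(y(m\otimes\partial n)\bigr).\]
Thus $t\circ\alpha$ factors through $\partial$, and so its image $\omega\circ\alpha$ in $\Sel^T_{S'}(L)$ is zero. As $\omega$ was arbitrary, $\alpha$ annihilates $\Cl^T_{S'}(L)$. This proves Theorem \ref{main}.\qed

\subsection{Two examples}
The following examples justify Remark \ref{reading} and play no part in the proof.

\begin{example}\label{span example} Take $L=K=\QQ$, $S=\{\infty,2\}$ and $T=\{3\}$, so that $\Cl^T_S(L)=0$ and $\co^\times_{L,S,T}\cong X_{L,S}\cong\ZZ$. Let $\A=\Lambda$ be a ring of integers with a non-principal ideal $\Pi$, and let $\pi$ be the identity map. Then $r=1$ and $\Fit^1_\A(h)=\Lambda$. However, no map from $U\cong\Pi$ to $\Lambda$ takes the value $1$.\end{example}

\begin{example}\label{involution example} Take $L/K=\QQ(\zeta_5)/\QQ$, $S=S'=\{\infty,5\}$, $T=\{7\}$, $\Pi=\A=\ZZ[G]$ and $Y=0$. Then $r=0$ and $\W_T$ is the initial Fitting ideal of $\Sel^T_S(L)^{\rm tr}$.

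The field $L$ has class number one, so $\Cl^T_S(L)$ is the quotient of the cyclic group $\mathbb{F}_{7^4}^\times$, of order $2400$, by the image of the $S$-units. The square of an $S$-unit is a root of unity times a real $S$-unit, and real $S$-units map into $\mathbb{F}_{49}^\times$. Hence the $5$-part of $\Cl^T_S(L)$ has order $5$, and the generator $\sigma:=\sigma_7$ of $G$ acts on it as $2$. Also, $\sigma^2$ acts trivially on $X_{L,S}$. The localisation of $\Sel^T_S(L)^{\rm tr}$ at the maximal ideal $(5,\sigma-3)$ therefore vanishes, and so some $\eta\in\W_T$ lies outside this ideal. Then $\iota_\#(\eta)\notin(5,\sigma-2)$, and $\iota_\#(\eta)$ does not annihilate $\Cl^T_S(L)$.

Now take $a=1$, and let $\epsilon$ be the coefficient of the identity. The first displayed element of Theorem \ref{main}(iii) is $\eta$. With the contragredient convention for $\pr_{\check\Pi}$ it would be $\iota_\#(\eta)$.\end{example}

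\end{document}
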